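# A short proof of the heat semigroup characterisation of Sobolev and BV spaces in every Carnot group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garofalo and Tralli characterised $W^{1,p}$ and $BV$ on a Carnot group by the small-time behaviour of the heat semigroup. We give a short proof based on one identity, the fundamental theorem of calculus along a horizontal path. The proof also gives the exact limit for $BV$ functions in every Carnot group. Garofalo and Tralli obtained this limit under an additional hypothesis on blow-ups of sets of finite perimeter.

## 1. Introduction

Let $G$ be a Carnot group with horizontal left-invariant fields $X_1,\dots,X_m$ and horizontal gradient $\nabla f=(X_1f,\dots,X_mf)$. Let $P_t$ be the heat semigroup of $\mathscr L=\sum X_i^2$. For $1\le p<\infty$ and real-valued $f\in L^p(G)$, put

$$
E_t(f)=t^{-p/2}\int_G P_t\big(|f-f(g)|^p\big)(g)\,dg
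$$

and

$$
V_p(f)=\begin{cases}\int_G|\nabla f|^p\,dg&\text{if }p>1\text{ and }f\in W^{1,p}(G),\\ \operatorname{Var}_G(f)&\text{if }p=1\text{ and }f\in BV(G),\\ +\infty&\text{otherwise.}\end{cases}
$$

**Theorem.** *For every Carnot group $G$, every $1\le p<\infty$ and every $f\in L^p(G)$,*

$$
\lim_{t\to0^+}E_t(f)=c_p\,V_p(f)\quad\text{in }[0,\infty],\qquad c_p=\frac{2\,\Gamma(p)}{\Gamma(p/2)}.
$$

In particular, $\liminf_{t\to0^+}E_t(f)$ is finite exactly when $f\in W^{1,p}(G)$, for $p>1$, or $f\in BV(G)$, for $p=1$.

### Previous results

In $\mathbb R^n$ the theorem follows from work of Bourgain, Brezis and Mironescu [BBM] and Dávila [Da]. The semigroup form for $p=1$ goes back to [Le] and [MPPP].

In Carnot groups, the best previous result is that of Garofalo and Tralli [GT, Theorems 1.1 and 1.2], which extends their work in step two [GT1]. They prove the theorem for $p>1$. For $p=1$ they prove the characterisation of $BV$ and the limit for $f\in W^{1,1}$.

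For general $f\in BV$ they obtain the limit, using a theorem of Bramanti, Miranda and Pallara [BMP], when $G$ has *property (B)*. This means that a set of finite perimeter blows up to a vertical half-space at each point of its reduced boundary. Property (B) holds in step two [FSS]. In arbitrary step, Ambrosio, Kleiner and Le Donne [AKL] proved the weaker statement that at almost every such point some blow-up is a vertical half-space.

There are related results for radial kernels, which do not include the heat kernel. Barbieri [Ba] proved a limit formula for $p>1$. Serra Cassano and Zambanini [SZ] characterised $W^{1,p}$ and $BV$ by nonlocal gradients, by boundedness of nonlocal energies, and by $L^p$ Taylor approximation. An interpolation approach to fractional norms is in [MP].

### What is new

1. **A simpler proof.** The proof in [GT] uses density of test functions in $W^{1,p}$, group mollifiers, the stratified Taylor inequality, weak compactness, and a decoupling theorem proved through uniqueness for the Cauchy problem. For $p=1$ it also uses smooth approximation in $BV$, the coarea formula, and the blow-up analysis of [BMP]. We use none of these. We treat one difference quotient at a time, using identity (2) below, and then apply dominated convergence or Fatou's lemma.

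2. **Removal of property (B).** To my knowledge, the limit for all $BV$ functions in all Carnot groups is new. It follows from an elementary fact about horizontal paths, Lemma 4.

Several ingredients are known, and we reprove them. The $L^p$ convergence of difference quotients of Sobolev functions appears in [ASVV] for Heisenberg groups and in [SVV] for Carnot groups, and an averaged form is in [SZ]. Proving the converse by duality is classical; see [BBM]. Lemma 3 is the moment identity of [GT, Lemma 4.3]. It reflects the familiar fact that the first layer of horizontal Brownian motion is a Euclidean Brownian motion.

## 2. Notation and standard facts

Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$ be the Lie algebra of $G$, with dilations $\delta_\varepsilon$ and homogeneous dimension $Q$. We identify $\mathfrak g_1$ with $\mathbb R^m$ through the basis $X_1,\dots,X_m$, and write $X_v=\sum v_iX_i$.

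Let $z(h)\in\mathbb R^m$ be the first-layer component of $\log h$. The map $z:G\to\mathbb R^m$ is a homomorphism, so $X_vz=v$. Haar measure is Lebesgue measure in exponential coordinates and is bi-invariant. Hence the right translations $R_af(g)=f(ga)$ are isometries of $L^p$, and $R_af\to f$ in $L^p$ as $a\to e$ when $p<\infty$.

Derivatives are distributional: $\langle X_vf,\psi\rangle=-\int fX_v\psi$ for $\psi\in C_c^\infty(G)$. For a distribution $T$, set

$$
\|T\|_p=\sup\{\langle T,\psi\rangle:\ \psi\in C_c^\infty(G),\ \|\psi\|_{L^{p'}}\le1\},\qquad \tfrac1p+\tfrac1{p'}=1 .
$$

This quantity is lower semicontinuous under convergence of distributions. By the Riesz representation theorems, it is finite exactly when $T$ is an $L^p$ function ($p>1$) or a finite measure ($p=1$). It then equals the $L^p$ norm or the total variation.

Thus, for $f\in L^p$, we have $V_p(f)<\infty$ if and only if $\|X_vf\|_p<\infty$ for every $v\in\mathbb R^m$. For $f\in BV$ we use the polar decomposition $\nabla f=\sigma\mu$, where $\mu$ is a finite positive measure and $\sigma:G\to S^{m-1}$ is Borel. Then

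$$
\operatorname{Var}_G(f)=\mu(G),\qquad \|X_vf\|_1=\int_G|v\cdot\sigma|\,d\mu .
$$

A *path to $h$* is a Lipschitz curve $\gamma:[0,1]\to G$ from $e$ to $h$ with $\dot\gamma(s)=X_{u(s)}(\gamma(s))$ almost everywhere. We call $u\in L^\infty([0,1];\mathbb R^m)$ its *control*. Since $X_vz=v$,

$$
\int_0^1u(s)\,ds=z(h). \tag{1}
$$

The curve $\gamma_\varepsilon=\delta_\varepsilon\gamma$ is a path to $\delta_\varepsilon h$ with control $\varepsilon u$.

We use two textbook facts.

**(F1) Chow's theorem** [BLU, Chapters 5 and 19]. The Carnot–Carathéodory norm $d(h)=\inf\int_0^1|u|\,ds$, where the infimum is over paths to $h$, is finite and continuous on $G$.

**(F2) The heat kernel** [FS, Propositions 1.68 and 1.74]. We have $P_tf(g)=\int f(gh)k_t(h)\,dh$, where $\partial_tk_t=\mathscr Lk_t$ and $k_t=t^{-Q/2}k\circ\delta_{1/\sqrt t}$. Here $k$ is a nonnegative Schwartz function with $\int k=1$.

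Since $d$ is continuous and $d(\delta_\varepsilon h)=\varepsilon d(h)$, it grows at most linearly in exponential coordinates. Therefore $\int d^p k<\infty$.

## 3. Difference quotients

For $h\in G$ and $\varepsilon>0$, put

$$
D_\varepsilon^hf=\frac{R_{\delta_\varepsilon h}f-f}{\varepsilon}.
$$

**Lemma 1.** *Let $f\in L^1_{\rm loc}(G)$ and $\psi\in C_c^\infty(G)$. For every path $\gamma$ to $h$, with control $u$,*

$$
\int_G\psi\,D_\varepsilon^hf\,dg=\int_0^1\big\langle X_{u(s)}f,\ R_{\gamma_\varepsilon(s)^{-1}}\psi\big\rangle\,ds. \tag{2}
$$

*Proof.* The function

$$
F(a)=\int\psi(g)f(ga)\,dg=\int\psi(ga^{-1})f(g)\,dg
$$

is smooth, and

$$
X_vF(a)=\frac{d}{d\tau}\Big|_{\tau=0}\int\psi\big(g\exp(-\tau v)a^{-1}\big)f(g)\,dg=\langle X_vf,R_{a^{-1}}\psi\rangle .
$$

Now use $F(\delta_\varepsilon h)-F(e)=\varepsilon\int_0^1(X_{u(s)}F)(\gamma_\varepsilon(s))\,ds$. ∎

**Proposition 2.** *Let $1\le p<\infty$, $f\in L^p(G)$ and $h\in G$.*

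(a) $\displaystyle\liminf_{\varepsilon\to0}\|D_\varepsilon^hf\|_p\ge\|X_{z(h)}f\|_p$.

(b) *If $V_p(f)<\infty$, then $\|D_\varepsilon^hf\|_p\le d(h)\,V_p(f)^{1/p}$ for all $\varepsilon>0$.*

(c) *If $V_p(f)<\infty$, then $\displaystyle\lim_{\varepsilon\to0}\|D_\varepsilon^hf\|_p=\|X_{z(h)}f\|_p$.*

*Proof.* (a) As $\varepsilon\to0$, we have $R_{\gamma_\varepsilon(s)^{-1}}\psi\to\psi$ in $C_c^\infty$, uniformly in $s$. By (2) and (1), $D_\varepsilon^hf\to X_{z(h)}f$ as distributions. Apply lower semicontinuity.

(b) Since $\|X_vf\|_p\le|v|\,V_p(f)^{1/p}$, the right side of (2) is at most $\|\psi\|_{L^{p'}}V_p(f)^{1/p}\int_0^1|u|\,ds$. Take the supremum over $\psi$ and the infimum over $\gamma$.

(c) If $f\in W^{1,p}$, with $1\le p<\infty$, then (2) says that

$$
D_\varepsilon^hf=\int_0^1u(s)\cdot R_{\gamma_\varepsilon(s)}\nabla f\,ds .
$$

By continuity of translations and (1), this converges in $L^p$ to $z(h)\cdot\nabla f=X_{z(h)}f$. The remaining case, $p=1$ and $f\in BV\setminus W^{1,1}$, is proved in Section 5. ∎

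## 4. Proof of the theorem

**Lemma 3.** *For every $\xi\in\mathbb R^m$, we have $\int_G|\xi\cdot z(h)|^p\,k(h)\,dh=c_p|\xi|^p$.*

*Proof.* The function $\chi=e^{i\xi\cdot z}$ satisfies $\mathscr L\chi=-|\xi|^2\chi$. Put

$$
y(t)=\int\chi\,k_t\,dh=\int e^{i\sqrt t\,\xi\cdot z(h)}k(h)\,dh .
$$

Then $y(0^+)=1$ and

$$
y'(t)=\int\chi\,\mathscr Lk_t\,dh=\int(\mathscr L\chi)\,k_t\,dh=-|\xi|^2y(t).
$$

These steps are justified because $k$ is Schwartz and the $X_i$ have polynomial coefficients. Hence $y(1)=e^{-|\xi|^2}$ for every $\xi$. So, under the probability measure $k\,dh$, the vector $z$ is a centred Gaussian with covariance $2I$. The required integral is therefore $|\xi|^p$ times

$$
\frac1{\sqrt{4\pi}}\int_{\mathbb R}|x|^pe^{-x^2/4}\,dx=\frac{2^p}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big),
$$

which equals $c_p$ by the duplication formula. ∎

*Proof of the Theorem.* By (F2), Tonelli's theorem and a dilation,

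$$
E_t(f)=\int_G\big\|D^h_{\sqrt t}f\big\|_p^p\;k(h)\,dh. \tag{3}
$$

Suppose that $V_p(f)=\infty$. Then $S=\{v:\|X_vf\|_p<\infty\}$ is a proper linear subspace of $\mathbb R^m$, so $z(h)\notin S$ for almost every $h$. For these $h$, Proposition 2(a) gives $\|D^h_{\sqrt t}f\|_p\to\infty$. By Fatou's lemma, $E_t(f)\to\infty$.

Suppose that $V_p(f)<\infty$. By Proposition 2(b), (c) and dominated convergence,

$$
\lim_{t\to0^+}E_t(f)=\int_G\|X_{z(h)}f\|_p^p\,k(h)\,dh .
$$

Here $\|X_{z(h)}f\|_p^p$ equals $\int|z(h)\cdot\nabla f|^p\,dg$ if $p>1$, and $\int|z(h)\cdot\sigma|\,d\mu$ if $p=1$. Integrating first in $h$ and using Lemma 3 gives $c_pV_p(f)$. ∎

The proof is now complete for $p>1$, for the characterisation of $BV$, and for the limit on $W^{1,1}$. The postponed case of Proposition 2(c) is needed only for the assertion in which [GT] assumes property (B).

## 5. Difference quotients of BV functions

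In $\mathbb R^n$, a straight path gives $\|D_\varepsilon^hf\|_1\le\|X_{z(h)}f\|_1$, and Proposition 2(c) follows at once. In a nonabelian group this inequality fails, since its right side vanishes whenever $z(h)=0$. We use instead a path that wastes almost no motion in one prescribed direction $\nu$, although it may be very long in the others. In the Heisenberg group, the model is a long thin rectangle of given area.

For a path $\gamma$ with control $u$, and $\nu\in S^{m-1}$, put

$$
\ell_\gamma(\nu)=\int_0^1|\nu\cdot u(s)|\,ds .
$$

This is a continuous function of $\nu$.

**Lemma 4.** *For all $h\in G$, $\nu\in S^{m-1}$ and $\eta>0$, there is a path $\gamma$ to $h$ with $\ell_\gamma(\nu)<|\nu\cdot z(h)|+\eta$.*

*Proof.* We first lift to a free group, a device familiar from [RS]. Let $\mathfrak f$ be the free nilpotent Lie algebra of step $r$ generated by $\mathbb R^m$ (see [BLU, Chapter 14]). It is stratified. By definition, every linear map from $\mathbb R^m$ to a nilpotent Lie algebra of step at most $r$ extends uniquely to a homomorphism on $\mathfrak f$.

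In particular, the identity of $\mathbb R^m$ induces a surjective homomorphism $\exp\mathfrak f\to G$. It preserves $z$ and maps paths to paths with the same control. So we may assume that $\mathfrak g=\mathfrak f$.

For $\lambda\ge0$, let $A_\lambda$ be the linear map of $\mathbb R^m$ that fixes $\nu$ and multiplies $\nu^\perp$ by $\lambda$. It extends to an endomorphism of $\mathfrak f$ that depends polynomially on $\lambda$. Let $\Phi_\lambda$ be the corresponding endomorphism of $G$. It maps a path with control $u$ to a path with control $A_\lambda u$, and $\Phi_{1/\lambda}=\Phi_\lambda^{-1}$ for $\lambda>0$.

The range of $A_0$ is one-dimensional, so its extension annihilates all brackets. Hence

$$
\Phi_0(h)=\exp\big((\nu\cdot z(h))\,\nu\big),\qquad d(\Phi_0(h))\le|\nu\cdot z(h)| .
$$

By continuity of $d$, for some small $\lambda>0$ there is a path to $\Phi_\lambda(h)$ whose control $u$ satisfies $\int_0^1|u|\,ds<|\nu\cdot z(h)|+\eta$. Its image $\gamma$ under $\Phi_{1/\lambda}$ is a path to $h$ with control $A_{1/\lambda}u$. Since $\nu\cdot A_{1/\lambda}u=\nu\cdot u$, we have $\ell_\gamma(\nu)\le\int_0^1|u|\,ds$. ∎

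The direction we need is $\nu=\sigma(g)$, which varies with $g$. A standard partition of unity argument lets us use different paths in different places.

*Proof of Proposition 2(c) for $f\in BV$.* Fix $h$ and write $\nabla f=\sigma\mu$. Call $w\in L^1(\mu)$ a *majorant* if

$$
\limsup_{\varepsilon\to0}\int_G\varphi\,|D_\varepsilon^hf|\,dg\le\int_G\varphi\,w\,d\mu\quad\text{for all bounded continuous }\varphi\ge0. \tag{4}
$$

*Step 1: $\ell_\gamma\circ\sigma$ is a majorant for every path $\gamma$ to $h$.* Taking the supremum in (2) over $\psi\in C_c^\infty$ with $|\psi|\le\varphi$ gives

$$
\int_G\varphi\,|D_\varepsilon^hf|\,dg\le\int_0^1\!\!\int_G\varphi\big(g\,\gamma_\varepsilon(s)^{-1}\big)\,|u(s)\cdot\sigma(g)|\,d\mu(g)\,ds .
$$

By dominated convergence, the right side tends to $\int\varphi\,\ell_\gamma(\sigma)\,d\mu$.

*Step 2: the minimum of two majorants $w_1,w_2$ is a majorant.* Let $\theta:G\to[0,1]$ be continuous. Apply (4) to $w_1$ with $\theta\varphi$ and to $w_2$ with $(1-\theta)\varphi$, and add. This shows that $\theta w_1+(1-\theta)w_2$ is a majorant. By Lusin's theorem, some sequence of such functions $\theta$ converges $\mu$-almost everywhere to the indicator of $\{w_1<w_2\}$. Dominated convergence on the right side of (4) proves the claim.

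*Step 3: conclusion.* Fix $\eta>0$. As $\gamma$ ranges over the paths to $h$, the open sets

$$
\{\nu\in S^{m-1}:\ \ell_\gamma(\nu)<|\nu\cdot z(h)|+\eta\}
$$

cover $S^{m-1}$, by Lemma 4. Choose a finite subcover, given by paths $\gamma^1,\dots,\gamma^n$. By Steps 1 and 2, $w=\min_j\ell_{\gamma^j}\circ\sigma$ is a majorant, and $w\le|\sigma\cdot z(h)|+\eta$. Taking $\varphi=1$ in (4) gives

$$
\limsup_{\varepsilon\to0}\|D_\varepsilon^hf\|_1\le\|X_{z(h)}f\|_1+\eta\,\mu(G).
$$

Let $\eta\to0$ and combine with Proposition 2(a). ∎

This completes the proof of the Theorem in all cases.

## 6. Consequences

**Perimeter.** Let $A\subset G$ have finite measure. Since $P_t(|1_A-1_A(g)|)(g)=|P_t1_A(g)-1_A(g)|$, the Theorem gives Ledoux's formula in every Carnot group:

$$
\lim_{t\to0^+}\frac{\|P_t1_A-1_A\|_1}{\sqrt t}=\frac2{\sqrt\pi}\operatorname{Var}_G(1_A).
$$

**Fractional seminorms.** For $0<s<1$, the seminorm of [GT] is given by

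$$
\mathscr N_{s,p}(f)^p=\int_0^\infty t^{(1-s)p/2-1}E_t(f)\,dt .
$$

The next statement is [GT, Theorem 1.3], again without property (B).

**Corollary.** *For every Carnot group $G$, every $1\le p<\infty$ and every $f\in L^p(G)$,*

$$
\lim_{s\to1^-}(1-s)\,\mathscr N_{s,p}(f)^p=\frac{4\,\Gamma(p)}{p\,\Gamma(p/2)}\,V_p(f)\quad\text{in }[0,\infty].
$$

*Proof.* We use the averaging argument of [GT, Proposition 6.1]. Fix $\tau>0$. By (3), $E_t(f)\le2^pt^{-p/2}\|f\|_p^p$. So the contribution of $t>\tau$ to $(1-s)\mathscr N_{s,p}(f)^p$ tends to $0$ as $s\to1$.

On $(0,\tau)$, the measure $(1-s)t^{(1-s)p/2-1}dt$ has mass $\frac2p\tau^{(1-s)p/2}$, which tends to $\frac2p$. The lower and upper limits of $(1-s)\mathscr N_{s,p}(f)^p$ therefore lie between $\frac2p\inf_{t<\tau}E_t(f)$ and $\frac2p\sup_{t<\tau}E_t(f)$. Let $\tau\to0$ and apply the Theorem. ∎
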